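\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\lmax}{\lambda_{\mathrm{max}}}
\newcommand{\wK}{\widehat{K}}

\begin{document}

\title[The Demailly system by the maximum principle]{Solving the Demailly system on compact Riemann surfaces by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murakami proved that a holomorphic vector bundle on a compact Riemann surface is ample exactly when the Demailly system has a positively curved solution. We give a short, self-contained proof of this theorem, valid for arbitrary data in the system. The $C^0$ estimate comes from comparing the unknown metric with a positively curved metric on the tautological line bundle. No subsheaves are constructed, and no existence theorem for Hermitian--Einstein type equations is used.
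\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ on a compact complex manifold $X$, and let $\mathbb{P}(E^*)$ be the bundle of lines in $E^*$. One calls $E$ \textit{ample} if the line bundle $\mathcal{O}_{\mathbb{P}(E^*)}(1)$ is ample. A Hermitian metric $h$ on $E$ is \textit{Griffiths positive} if its Chern curvature $F_h$ satisfies
$$h\big(F_h(\nu,\bar\nu)v,v\big)>0$$
for all $p\in X$ and all nonzero $\nu\in T^{1,0}_pX$ and $v\in E_p$. Griffiths \cite{Gri} showed that a bundle with such a metric is ample, and asked about the converse. Counterexamples on surfaces were recently given in \cite{DX,OAI}. On Riemann surfaces the converse is true. Umemura \cite{Ume} and Campana--Flenner \cite{CF} deduced it from the Narasimhan--Seshadri theorem, and Li--Zhang--Zhang \cite{LZZ} and Xiong--Yang--Yau \cite{XYY26} proved it by the method of Uhlenbeck--Yau \cite{UY}.

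Demailly \cite{Dem21} suggested looking for the positive metric as a solution of an elliptic system. Let $X$ be a compact Riemann surface. Fix a K\"ahler form $\omega_0$, a reference metric $h_0$ on $E$, constants $\lambda>0$ and $\alpha\ge0$, and a smooth function $a_0>0$. Every Hermitian metric on $E$ can be written uniquely as $h=e^{-f}gh_0$, with $f$ a real function and $g$ a positive $h_0$-Hermitian endomorphism of determinant one. For $t\in[0,1]$, \textit{the Demailly system} is
\begin{equation}\label{eq: Dem}
\begin{cases}
\det\big(\ii F_h/\omega_0+(1-t)\alpha\big)=e^{\lambda f}a_0,\\
\Lambda_{\omega_0}\ii F_h^\circ=-e^f\ln g.
\end{cases}
\end{equation}
Here $F_h^\circ$ is the trace-free part of $F_h$, and scalars are identified with multiples of $\Id_E$.

We prove the following theorem of Murakami \cite{Mur}.

\begin{thm}\label{thm: main}
For a holomorphic vector bundle $E$ on a compact Riemann surface $X$, and any data $\omega_0,h_0,\lambda,\alpha,a_0$ as above, the following conditions are equivalent.
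\begin{enumerate}[font=\normalfont]
\item\label{item: solv} At $t=1$, the system \eqref{eq: Dem} has a smooth Griffiths positive solution.
\item\label{item: Gposi} $E$ carries a Griffiths positive Hermitian metric.
\item\label{item: ample} $E$ is ample.
\end{enumerate}
If they hold, then for every $t\in[0,1]$ the system has a smooth solution with $\ii F_h/\omega_0+(1-t)\alpha>0$.
\end{thm}

In \cite{Pin23,Mur}, the constants $\lambda$ and $\alpha$ are taken large, and $a_0$ is chosen so that the system has a unique admissible solution at $t=0$. We do not need these restrictions.

The content of the theorem is the implication \eqref{item: ample}$\Rightarrow$\eqref{item: solv}. Its earlier proof has three parts. Pingali \cite{Pin23} reduced it to a lower bound for $f$, using degree theory, the existence theorem of \cite{UY} for the perturbed Hermitian--Einstein equation, and an analysis of the system at $t=0$. Murakami \cite{Mur} bounded the curvature by studying the largest eigenvalue of $\ln g$. He then showed that if $f$ is not bounded below, a limit of rescaled solutions gives a weakly holomorphic subbundle, and the regularity theorem of \cite{UY} produces a quotient of $E$ of nonpositive degree.

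Our proof uses none of these results, and does not assume the implication \eqref{item: ample}$\Rightarrow$\eqref{item: Gposi}. Ampleness enters only through a positively curved metric on $\mathcal{O}_{\mathbb{P}(E^*)}(1)$. Comparing this metric with an arbitrary Hermitian metric on $E$ gives a maximum principle (Lemma \ref{lem: key}). Applied to $e^{\varepsilon f}h$ for a small $\varepsilon>0$, it bounds $f$ from below and $\ln g$ from above at the same time. What remains is linear elliptic theory and the Leray--Schauder degree.

Several ingredients come from earlier work. Maximum principles on projectivized bundles were used by Yang \cite{Yan} to prove rigidity theorems; for related comparisons of Hermitian metrics, see \cite{XYY24,WYY}. Closest to our estimate is \cite[Section 2.3]{Mur}, where the maximum principle is applied to $f-\lmax(\ln g)$. That argument assumes that $h_0$ is already Griffiths positive, and it needs an oscillation bound which is obtained there for direct sums of line bundles. From \cite{Pin23} we take the use of degree theory, the idea of solving the first equation for the trace of the curvature, and the arguments for the upper bound of $f$ and the gradient bound. Our deformation of the system is modeled on an auxiliary equation of \cite{UY}; see \cite[2.19(b)]{Dem21}. The new steps are Lemma \ref{lem: key} and its application in Proposition \ref{prop: C0}.

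Section \ref{sec: max} contains the maximum principle, Section \ref{sec: est} the a priori estimates, and Section \ref{sec: deg} the degree argument. Section \ref{sec: rem} comments on higher dimensions and on uniqueness.

\section{Proof}

\subsection{A maximum principle for ample bundles}\label{sec: max}

We first fix our conventions.

\begin{notation}
\begin{itemize}
\item The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ and the word ``Hermitian'' for endomorphisms refer to $h_0$. Its Chern connection is $\nabla=\partial_0+\bar\partial$. We write $\Lambda=\Lambda_{\omega_0}$ and $\Delta=\Lambda\ii\partial\bar\partial$.
\item We write a metric as $h=\langle H\cdot,\cdot\rangle$ with $H=e^s$ and $s$ Hermitian. Then
$$f=-\frac{\tr s}{r},\qquad u:=\ln g=s+f.$$
The largest eigenvalue is denoted by $\lmax$. We put $\mu:=\lmax(u)$, which is nonnegative because $\tr u=0$. Eigenvalues are never differentiated.
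\item We set
$$K_h:=\Lambda\ii F_h,\qquad \wK_h:=H^{1/2}K_hH^{-1/2},\qquad K_0:=K_{h_0},\qquad k_0:=\frac{\tr K_0}{r}.$$
Since $K_h$ is self-adjoint for $h$, the endomorphism $\wK_h$ is Hermitian. The metric $h$ is Griffiths positive if and only if $\wK_h>0$.
\item The letter $C$ stands for positive constants that depend only on $E$ and the fixed data, and not on $h$ or on the parameter $\sigma$ introduced below.
\end{itemize}
\end{notation}

We will use the standard formulas
\begin{equation}\label{eq: curv}
F_h=F_{h_0}+\bar\partial(H^{-1}\partial_0H),\qquad \frac{\tr K_h}{r}=k_0+\Delta f,\qquad \wK_{e^\varphi h}=\wK_h-\Delta\varphi .
\end{equation}

The next lemma holds for all metrics; no equation is involved. It finds a direction in which the curvature is uniformly positive and $s$ is almost as large as possible.

\begin{lem}\label{lem: key}
If $E$ is ample, there are constants $\delta,C_0>0$ with the following property. For every smooth metric $h=\langle e^s\cdot,\cdot\rangle$, there are $p\in X$ and $w\in E_p$ with $|w|=1$ such that
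$$\langle\wK_hw,w\rangle\ge\delta\qquad\text{and}\qquad\langle sw,w\rangle\ge\max_X\lmax(s)-C_0 .$$
\end{lem}

\begin{proof}
Choose a metric on $\mathcal{O}_{\mathbb{P}(E^*)}(1)$ with positive curvature form $\Theta$. By compactness, $\Theta\ge\delta\pi^*\omega_0$ for some $\delta>0$, where $\pi\colon\mathbb{P}(E^*)\to X$ is the projection. The logarithm of the squared dual norm on $\mathcal{O}_{\mathbb{P}(E^*)}(-1)$ is a smooth function $\psi$ on the complement $E^*\setminus0$ of the zero section, and $\psi(z\xi)=\psi(\xi)+\ln|z|^2$ for $z\in\mathbb{C}^*$. If $\zeta$ is a nowhere zero local holomorphic section of $E^*$, then $\ii\partial\bar\partial(\psi\circ\zeta)=[\zeta]^*\Theta$. Hence
\begin{equation}\label{eq: psi1}
\Delta(\psi\circ\zeta)\ge\delta .
\end{equation}
By homogeneity and compactness of the unit sphere bundle, for $\xi\ne0$ and $\eta$ in the same fiber of $E^*$ we also have
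\begin{equation}\label{eq: psi2}
\big|\psi(\xi)-\ln|\xi|^2\big|\le C,\qquad \bigg|\frac{\partial}{\partial z}\Big|_{z=0}\psi(\xi+z\eta)\bigg|\le C\,\frac{|\eta|}{|\xi|}.
\end{equation}

Given $h$, put $m:=\max_X\lmax(s)$, and let $|\cdot|_h$ be the dual norm on $E^*$. The function
$$G:=\ln|\cdot|_h^2-\psi$$
descends to $\mathbb{P}(E^*)$, so it attains its minimum at some $\xi\in E_p^*$ with $|\xi|_h=1$. Write $\xi=h(\cdot,v)$ with $v\in E_p$, and set $w:=e^{s/2}v$. Then $|w|^2=h(v,v)=1$.

Extend $\xi$ to a local holomorphic section $\zeta$ whose covariant derivative with respect to $h$ vanishes at $p$. The curvature of $E^*$ is minus the transpose of that of $E$, so
$$\Delta\ln|\zeta|_h^2\,(p)=h(K_hv,v)=\langle\wK_hw,w\rangle .$$
Since $G\circ\zeta$ has a minimum at $p$, the first inequality of the lemma follows from \eqref{eq: psi1}.

Next, $\xi$ is a critical point of $G$ along the fiber. Thus, for every $\eta\in E_p^*$,
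$$\eta(v)=\frac{\partial}{\partial z}\Big|_{z=0}\ln|\xi+z\eta|_h^2=\frac{\partial}{\partial z}\Big|_{z=0}\psi(\xi+z\eta),$$
and \eqref{eq: psi2} gives $|v|\le C/|\xi|$. The minimum of $|\eta|_h^2/|\eta|^2$ over $E^*\setminus0$ is $e^{-m}$. So \eqref{eq: psi2} also gives
$$-\ln|\xi|^2-C\le G(\xi)=\min G\le-m+C .$$
Therefore $|v|^2\le e^{C_0-m}$ for a constant $C_0>0$ independent of $h$. Finally, Jensen's inequality in an orthonormal eigenbasis of $s(p)$ yields
$$e^{-\langle sw,w\rangle}\le\langle e^{-s}w,w\rangle=|v|^2\le e^{C_0-m},$$
which is the second inequality.
\end{proof}

\subsection{A priori estimates}\label{sec: est}

From now on we fix $t\in[0,1]$ and put $c:=(1-t)\alpha\ge0$. We begin by solving \eqref{eq: Dem} algebraically for the curvature.

Let $s$ be a Hermitian endomorphism of a fiber $E_x$, with associated $f$, $u$ and $\mu$, and put $b:=(e^{\lambda f}a_0)^{1/r}$. On $(e^f\mu,\infty)$, the polynomial $\tau\mapsto\det(\tau-e^fu)$ has positive derivative and increases from $0$ to $\infty$. Hence there is a unique number $\tau=\tau(x,s)$ with
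$$\tau-e^fu>0,\qquad\det(\tau-e^fu)=b^r .$$
It is smooth in $(x,s)$ by the implicit function theorem. The eigenvalues of $\tau-e^fu$ have geometric mean $b$, arithmetic mean $\tau$, and minimum $\tau-e^f\mu$. Thus
\begin{equation}\label{eq: tau}
b\le\tau\le e^f\mu+b .
\end{equation}

For $\sigma\in[0,1]$, consider the equation
\begin{equation}\label{eq: path}
\wK_h=R_\sigma(s):=\sigma\,(\tau-c-e^fu)+(1-\sigma)(K_0-s).
\end{equation}
At $\sigma=1$ the right-hand side commutes with $H$, so the equation says $K_h+c=\tau-e^fu$. This endomorphism is positive, its determinant is $e^{\lambda f}a_0$, and its trace-free part is $-e^f\ln g$. \textit{It therefore suffices to solve \eqref{eq: path} at $\sigma=1$.}

Taking the trace of \eqref{eq: path} and using \eqref{eq: curv}, we find
\begin{equation}\label{eq: trace}
\Delta f=\sigma(\tau-c-k_0)+(1-\sigma)f .
\end{equation}

\begin{prop}\label{prop: C0}
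If $E$ is ample, every smooth solution of \eqref{eq: path} satisfies $|s|\le C$.
\end{prop}

\begin{proof}
At a maximum point of $f$, equation \eqref{eq: trace} forces either $f\le0$ or $\tau\le c+k_0$. Since $\tau\ge(e^{\lambda f}a_0)^{1/r}$, both cases give
\begin{equation}\label{eq: upper}
f\le C\quad\text{on }X.
\end{equation}

Take $\delta$ and $C_0$ from Lemma \ref{lem: key}, and fix $\varepsilon\in(0,1)$ with $\varepsilon k_0\le\delta/2$ on $X$. The metric $h':=e^{\varepsilon f}h$ corresponds to $s':=u-(1-\varepsilon)f$. We claim that
$$m:=\max_X\lmax(s')=\max_X\big(\mu-(1-\varepsilon)f\big)\le C .$$
By \eqref{eq: path} and \eqref{eq: trace},
$$\wK_{h'}=\wK_h-\varepsilon\Delta f=\sigma P+(1-\sigma)(K_0-s'),$$
where
$$P:=(1-\varepsilon)(\tau-c)+\varepsilon k_0-e^fu .$$
Let $p$ and $w$ be given by Lemma \ref{lem: key} for $h'$. Then $\langle s'w,w\rangle\ge m-C_0$, and at least one of $\langle(K_0-s')w,w\rangle$ and $\langle Pw,w\rangle$ is at least $\delta$.

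In the first case, $m-C_0\le\langle s'w,w\rangle\le\langle K_0w,w\rangle\le C$, as claimed.

In the second case we compute at $p$. We have
$$\langle uw,w\rangle\ge m-C_0+(1-\varepsilon)f\ge\mu-C_0 .$$
Together with \eqref{eq: tau} and $c\ge0$, this gives
$$\delta\le\langle Pw,w\rangle\le(1-\varepsilon)(e^f\mu+b)+\frac{\delta}{2}-e^f(\mu-C_0),$$
and hence
\begin{equation}\label{eq: main}
\frac{\delta}{2}+\varepsilon e^f\mu\le(e^{\lambda f}a_0)^{1/r}+C_0e^f\quad\text{at }p.
\end{equation}
The left-hand side is at least $\delta/2$, while the right-hand side tends to zero as $f\to-\infty$. So $f(p)\ge-C$. Then \eqref{eq: upper} and \eqref{eq: main} give $\mu(p)\le C$. Consequently
$$m-C_0\le\langle s'w,w\rangle\le\mu(p)-(1-\varepsilon)f(p)\le C,$$
and the claim is proved.

We now have $0\le\mu\le C+(1-\varepsilon)f$ on all of $X$. With \eqref{eq: upper}, this bounds both $|f|$ and $\mu$. The eigenvalues of $u$ lie in $[-(r-1)\mu,\mu]$, so $s=u-f$ is bounded.
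\end{proof}

For the gradient bound and the degree argument, we express the curvature in semilinear form. Multiplying the first formula of \eqref{eq: curv} by $H$ gives
$$HK_h=HK_0+\Lambda\ii\,\bar\partial\partial_0H+Q(H),\qquad Q(H):=-\Lambda\ii\big(\bar\partial H\wedge H^{-1}\partial_0H\big).$$
Both $HK_h=H^{1/2}\wK_hH^{1/2}$ and $Q(H)$ are Hermitian, and $\tr Q(H)=|H^{-1/2}\partial_0H|^2$. Averaging the identity with its adjoint, we get
\begin{equation}\label{eq: semi}
H^{1/2}\wK_hH^{1/2}=DH+\tfrac12(HK_0+K_0H)+Q(H),
\end{equation}
where $D:=\frac12\Lambda\ii(\bar\partial\partial_0-\partial_0\bar\partial)=\frac12\nabla^*\nabla$. Since $\tr DH=-\Delta\tr H$, integrating the trace of \eqref{eq: semi} yields
\begin{equation}\label{eq: energy}
\int_X|H^{-1/2}\partial_0H|^2\,\omega_0=\int_X\tr\big(H(\wK_h-K_0)\big)\,\omega_0 .
\end{equation}

\begin{prop}\label{prop: C1}
If $E$ is ample, every smooth solution of \eqref{eq: path} satisfies $H\ge C^{-1}$ and $\|H\|_{C^1}\le C$.
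\end{prop}

\begin{proof}
Proposition \ref{prop: C0} bounds $H$, $H^{-1}$ and $\wK_h=R_\sigma(s)$, and therefore $K_h$. Put $A:=H^{-1}\partial_0H$. By \eqref{eq: energy}, $\|A\|_{L^2}\le C$. Since $X$ has dimension one, $\ii\,\bar\partial A=(K_h-K_0)\omega_0$, so $|\bar\partial A|\le C$.

On a coordinate disc with a holomorphic frame, each entry $a$ of $A$ is the sum of a holomorphic function and the Cauchy transform of $\partial a/\partial\bar z$. The Cauchy transform is uniformly bounded. The holomorphic function is then bounded in $L^2$, and hence uniformly on a smaller disc. Finitely many such discs cover $X$, so $|A|\le C$. This bounds $\partial_0H=HA$ and its adjoint $\bar\partial H$.
\end{proof}

\subsection{Existence of a solution}\label{sec: deg}

We recall the properties of the degree that we need.

\begin{thm}[Leray--Schauder \cite{LS}]\label{thm: LS}
Let $\Omega$ be a bounded open subset of a real Banach space $\mathcal{B}$. Let $T\colon[0,1]\times\overline\Omega\to\mathcal{B}$ be continuous with relatively compact image, and assume that no $T_\sigma$ has a fixed point on $\partial\Omega$. Then $\deg(I-T_\sigma,\Omega,0)$ is independent of $\sigma$, and if it is nonzero, each $T_\sigma$ has a fixed point. If $T_0$ has exactly one fixed point $y_0$ and $T_0(y)-y_0=o(\|y-y_0\|)$ as $y\to y_0$, then the degree is $1$.
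\end{thm}

The last assertion follows by excision to a small ball around $y_0$, followed by the linear homotopy from $T_0$ to the constant map $y_0$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Clearly \eqref{item: solv} implies \eqref{item: Gposi}. A Griffiths positive metric induces a positively curved metric on $\mathcal{O}_{\mathbb{P}(E^*)}(1)$, so \eqref{item: Gposi} implies \eqref{item: ample} by Kodaira's theorem \cite{Gri}. It remains to solve \eqref{eq: path} at $\sigma=1$ when $E$ is ample. This gives the last assertion of the theorem, and for $t=1$ it gives \eqref{item: solv}.

By \eqref{eq: semi}, equation \eqref{eq: path} is equivalent to $(D+1)H=N_\sigma(H)$, where
$$N_\sigma(H):=H+H^{1/2}R_\sigma(\ln H)H^{1/2}-\tfrac12(HK_0+K_0H)-Q(H).$$
This expression is Hermitian, and it is a smooth function of $(\sigma,x,H,\nabla H)$ for $H>0$. Let $\mathcal{B}$ be the space of Hermitian endomorphisms of class $C^1$. For a large constant $M$, put
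$$\Omega:=\{H\in\mathcal{B}\mid H>M^{-1},\ \|H\|_{C^1}<M\},\qquad T_\sigma(H):=(D+1)^{-1}N_\sigma(H).$$
The map $N\colon[0,1]\times\overline\Omega\to C^0$ is continuous and bounded. For $2<q<\infty$, the operator $D+1$ is an isomorphism from $W^{2,q}$ to $L^q$ on Hermitian endomorphisms, and $W^{2,q}$ embeds compactly in $C^1$. So $T$ is continuous with relatively compact image.

A fixed point of $T_\sigma$ lies in $W^{2,q}\subset C^{1,1-2/q}$, so it is smooth by repeated use of Schauder regularity. By Proposition \ref{prop: C1}, we can choose $M$ such that no $T_\sigma$ has a fixed point on $\partial\Omega$ and $\Id_E\in\Omega$.

At $\sigma=0$, the equation is $\wK_h=K_0-s$, and $s=0$ is a solution. For any solution, \eqref{eq: trace} reads $\Delta f=f$. Hence $f=0$ by the maximum principle, that is, $\tr s=0$. Then \eqref{eq: energy} gives
$$0\le-\int_X\tr(se^s)\,\omega_0=-\int_X\tr\big(s(e^s-1)\big)\,\omega_0 .$$
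Since $y(e^y-1)>0$ for real $y\ne0$, we conclude that $s=0$. Thus $\Id_E$ is the only fixed point of $T_0$. Moreover,
$$N_0(H)=(H-H\ln H)+\Big(H^{1/2}K_0H^{1/2}-\tfrac12(HK_0+K_0H)\Big)-Q(H).$$
For $H=\Id_E+B$ with $B$ small, the three terms are $\Id_E+O(|B|^2)$, $O(|B|^2)$ and $O(|\nabla B|^2)$, respectively. As $(D+1)\Id_E=\Id_E$, it follows that
$$\|T_0(\Id_E+B)-\Id_E\|_{C^1}=O\big(\|B\|_{C^1}^2\big).$$
By Theorem \ref{thm: LS}, the degree is $1$ and $T_1$ has a fixed point. This is the required solution.
\end{proof}

\section{Further remarks}\label{sec: rem}

The proof of Lemma \ref{lem: key} does not use $\dim X=1$. On a compact K\"ahler manifold, it therefore gives a quick route to the theorem of \cite{LZZ} that an ample bundle has a metric of positive mean curvature. Indeed, let $h$ solve the perturbed Hermitian--Einstein equation $K_h=\kappa-\varepsilon s$, where $\kappa$ is the Einstein constant. For a suitable fixed $h_0$, a solution exists for every small $\varepsilon>0$ by \cite[Theorem 3.1]{UY}. With $m=\max_X\lmax(s)$, the lemma gives $\delta\le\kappa-\varepsilon(m-C_0)$. Hence
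$$K_h\ge\kappa-\varepsilon m\ge\delta-\varepsilon C_0,$$
which is positive for small $\varepsilon$. In view of \cite{DX,OAI}, one cannot in general improve this to Griffiths positivity.

Our argument treats each $t$ separately and gives existence only. We have not addressed whether the solution of \eqref{eq: Dem} with $\ii F_h/\omega_0+(1-t)\alpha>0$ is unique, or whether it can be chosen to depend continuously on $t$.

\end{document}
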